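# All Superintegrable Parabolic Extensions of the Rational Calogero-Moser Model in $n$ Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fordy and Huang coupled the 3-body rational Calogero-Moser system to potentials and conformal factors which separate in parabolic coordinates, and found some superintegrable cases. We consider this family, which depends on four arbitrary functions, for any number $n\ge3$ of particles. We give a Lax pair and find the *exact* number of independent first integrals which are polynomial in the momenta, with no bound on their degree. This number is $2n-3$, $2n-2$ or $2n-1$, according to explicit linear conditions on the four functions.

With a flat metric, only the Kepler and resonant oscillator couplings are maximally superintegrable, whilst a Kepler potential with a $\cos\theta$ term has $2n-2$ integrals. With a conformally flat metric, there is an infinite sequence of maximally superintegrable families.

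## 1 Introduction

The rational Calogero-Moser system [2, 3],
$$H_{CM}=\frac12\sum_{j=1}^np_j^2+\sum_{j<k}\frac{g^2}{(q_j-q_k)^2},\qquad q_1>\dots>q_n,\quad g\in\mathbb R\setminus\{0\},$$
has $2n-1$ independent first integrals [4]. For $n=3$, Fordy and Huang [1] found the extensions which retain a deformation of one particular quadratic integral. They identified several cases with a fourth integral, and asked about higher dimensions and Lax pairs.

To write their Calogero-Moser couplings for any $n\geq 3$, put
$$Q=\frac1{\sqrt n}\sum_j q_j,\quad r_j=q_j-\frac Q{\sqrt n},\quad \rho^2=\sum_j r_j^2,\quad R^2=Q^2+\rho^2,\quad x=R+Q,\quad y=R-Q.$$
The Hamiltonian is
$$H=\varphi\left(H_{CM}+\frac{A_1(x)+A_2(y)}{2R}\right),\qquad \varphi=\frac{2R}{\varphi_1(x)+\varphi_2(y)}.\tag{1}$$
Here $A_i,\varphi_i$ are real analytic on open intervals $I_i\subset(0,\infty)$, with $\varphi_1+\varphi_2$ nowhere zero. The configuration space consists of all ordered $q$ with $(x,y)\in I_1\times I_2$. The flat case is $\varphi_1=x$, $\varphi_2=y$.

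An *integral* will mean a first integral which is polynomial in the momenta, with analytic coefficients. Let $N$ be the largest number of functionally independent integrals. We express $N$ through the following linear spaces of pairs $(W_1(x),W_2(y))$, in which the $a$'s, $b$'s and $c$'s are arbitrary constants.

| Space | $W_1(x)$ | $W_2(y)$ |
|---|---|---|
| $\mathcal R_{k,l}$, with $k,l$ positive integers | $a_1/x+b_1+ck^2x$ | $a_2/y+b_2+cl^2y$ |
| $\mathcal O$ | $a/x+b+c_1x+c_2x^2+c_3x^3$ | $a/y-b+c_1y-c_2y^2+c_3y^3$ |
| $\mathcal B_{s,t}$, with $s,t\in\{1,-\frac12\}$ | $b_1+c_1x^s$ | $b_2+c_2y^t$ |

We write $\mathcal O^0$ for the subspace of $\mathcal O$ with $a=0$.

**Theorem 1.1.** *For every $n\ge3$, the Hamiltonian (1) has*
$$N=2n-3+\delta_0+\delta_1,\qquad\delta_0,\delta_1\in\{0,1\},$$
*where*

- *$\delta_0=1$ if and only if one of the spaces $\mathcal R_{k,l}$, $\mathcal O$ contains both $(A_1,A_2)$ and $(\varphi_1,\varphi_2)$;*
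- *$\delta_1=1$ if and only if one of the spaces $\mathcal B_{s,t}$, $\mathcal O^0$ contains both $(A_1,A_2)$ and $(\varphi_1,\varphi_2)$.*

Earlier work gives lower bounds for particular systems. Hakobyan, Lechtenfeld and Nersessian constructed the angular integrals for all $n$ [5], and established the maximal superintegrability of the Kepler coupling [6]. The Kepler-Stark coupling was separated in [7], and couplings in elliptic coordinates were studied in [8]. The closest classification we know is that of Popper, Post and Winternitz [9], for parabolic potentials in the plane with an integral of degree three. Our main contribution is the upper bound on $N$, which holds in all degrees and for arbitrary $A_i,\varphi_i$. The complete list also contains cases which are absent from these papers.

Section 2 gives the Lax pair and the $2n-3$ integrals shared by the whole family. In Section 3 we reduce the calculation of $N$ to a problem in 2 degrees of freedom. The additional integrals are constructed in Section 4, and Section 5 shows that there are no other cases. The resulting Hamiltonians are written out in Section 6. Three technical lemmas are proved in the Appendix.

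## 2 The General System in $n$ Degrees of Freedom

### 2.1 Separation of Variables

Let $P=\sum p_j/\sqrt n$, $\pi_j=p_j-P/\sqrt n$ and $p_\rho=\sum r_j\pi_j/\rho$. Then
$$H_{CM}=\frac12(P^2+p_\rho^2)+\frac{X_2}{2\rho^2}.$$
The angular Hamiltonian $X_2$ is a positive function on $T^*\Sigma$, where $\Sigma\subset S^{n-2}$ is the chamber in which $r/\rho$ varies. We write $X_2=\ell^2$.

Put $x=\xi^2$, $y=\eta^2$ and $W_i=A_i-E\varphi_i$. The equation $H=E$ becomes $K_1+K_2=0$, with
$$K_1=\frac{p_\xi^2}2+\frac{\ell^2}{2\xi^2}+W_1(\xi^2),\qquad K_2=\frac{p_\eta^2}2+\frac{\ell^2}{2\eta^2}+W_2(\eta^2).\tag2$$
On this level the motion is generated by $K_1+K_2$, in the time $\tau$ given by $d\tau=dt/(\varphi_1+\varphi_2)$. Hence $X_1=K_1|_{E=H}$ is a quadratic integral, whose value we denote by $\alpha$.

It is convenient to set
$$x_1=x,\quad x_2=-y,\quad u_1=\xi p_\xi,\quad u_2=\eta p_\eta,\quad h=-\ell^2.$$
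The separated equations are then
$$u_i^2=2\alpha x_i+h-f_i(x_i),\qquad f_1(x)=2xW_1(x),\quad f_2(-y)=2yW_2(y).\tag3$$

### 2.2 A Lax Pair

Let $\mathbf r=\operatorname{diag}(r_j)$, and take Moser's matrices with the centre of mass removed:
$$\mathbf L_{jj}=\pi_j,\quad \mathbf L_{jk}=\frac{ig}{q_j-q_k},\qquad \mathbf M_{jk}=\frac{ig}{(q_j-q_k)^2},\quad \mathbf M_{jj}=-\sum_{k\ne j}\mathbf M_{jk}.$$
Regarding $H$ as a function of $Q,\rho,H_{CM}$, we have
$$\dot{\mathbf r}=\varphi\mathbf L+[\varphi\mathbf M,\mathbf r],\qquad \dot{\mathbf L}=-\frac1\rho\frac{\partial H}{\partial\rho}\,\mathbf r+[\varphi\mathbf M,\mathbf L].\tag4$$
The matrix angular momentum $\mathbf J=\mathbf r\otimes\mathbf L-\mathbf L\otimes\mathbf r$ of [5] therefore satisfies
$$\dot{\mathbf J}=[\varphi(\mathbf M\otimes1+1\otimes\mathbf M),\mathbf J].\tag5$$

For the remaining variables we use Mumford's construction [15]. Let $f(\lambda)$ equal $f_1$ on $I_1$ and $f_2$ on $-I_2$, with $E=H$. Put
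$$\mathcal U=\lambda^2-2Q\lambda-\rho^2,\qquad\mathcal V=P\lambda+\rho p_\rho,\qquad \mathcal W=\frac{2X_1\lambda-X_2-f(\lambda)-\mathcal V^2}{\mathcal U}.$$
The roots of $\mathcal U$ are $x_1,x_2$, and $\mathcal V(x_i)=u_i$, so $\mathcal W$ is regular by (3). Since $\dot{\mathcal U}=-2\varphi\mathcal V$ and $\mathcal V^2+\mathcal{UW}$ is conserved,
$$\frac d{dt}\begin{pmatrix}\mathcal V&\mathcal U\\ \mathcal W&-\mathcal V\end{pmatrix}=\left[\begin{pmatrix}0&\varphi\\ (\varphi\mathcal W-\{\mathcal V,H\})/\mathcal U&0\end{pmatrix},\begin{pmatrix}\mathcal V&\mathcal U\\ \mathcal W&-\mathcal V\end{pmatrix}\right].\tag6$$

**Proposition 2.1.** *The direct sum of (5) and (6) is a Lax pair for (1). Its spectral invariants give $2n-3$ independent integrals, all of which commute with $H$, $X_1$ and $X_2$.*

*Proof.* The traces $\operatorname{tr}\mathbf J^{2s}$ are functions on $T^*\Sigma$. Being conserved, they commute with $X_2$, and hence with $X_1$. Their leading terms are the even power sums of the quantities $r_j\pi_k-r_k\pi_j$, which determine these quantities up to finitely many choices. The map $(r,\pi)\mapsto r\wedge\pi$ has rank $2(n-1)-3$, so $2n-5$ of the traces are independent.

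We have $\operatorname{tr}\mathbf J^2=2X_2$. The determinant of the Lax matrix in (6) then determines $H$ and $X_1$. These are independent as functions of $p_x,p_y$, so add 2 to the rank. ∎

### 2.3 The Angular Flow

The matrix $\mathbf Z=\rho\mathbf L-(p_\rho-i\ell/\rho)\mathbf r$ is a function on $T^*\Sigma$, and (4) gives
$$\dot{\mathbf Z}=\frac{i\varphi\ell}{\rho^2}\mathbf Z+[\varphi\mathbf M,\mathbf Z].\tag7$$
Since $\partial H/\partial\ell=\varphi\ell/\rho^2$, the Hamiltonian flow of $\ell$, for time $\psi$, takes $\mathbf Z$ to a unitary conjugate of $e^{i\psi}\mathbf Z$. This flow is complete, because the levels of $X_2$ in $T^*\Sigma$ are compact.

The anti-Hermitian part of $\mathbf Z$ is $i\ell\mathbf r/\rho$, and the entries of $\mathbf r$ are distinct and ordered. At $\psi=2\pi$ the conjugating matrix is therefore diagonal, and the diagonal of $\mathbf Z$ is unchanged. Together with $\ell$, this diagonal determines the point of $T^*\Sigma$. Thus *the flow of $\ell$ is $2\pi$-periodic*, in agreement with the action formula of [6].

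We shall also use $\zeta=\operatorname{tr}\mathbf Z^3$, which satisfies $\{\zeta,\ell\}=3i\zeta$. It is not identically zero. Indeed, its leading term is $\sum z_j^3$, where $z$ ranges, up to permutations, over a dense subset of the cone $\sum z_j=\sum z_j^2=0$. This sum is nonzero at $z=(1,e^{2\pi i/3},e^{4\pi i/3},0,\dots,0)$.

## 3 Reduction to 2 Degrees of Freedom

### 3.1 Relative Integrals

A *relative integral of weight* $m\in\mathbb Z$ is a polynomial $G$ in $p_x,p_y,\ell$, with complex valued analytic coefficients depending on $x,y$, such that
$$\{G,H\}=-\frac{im\ell\varphi}{\rho^2}\,G,\qquad\text{that is,}\qquad \frac{dG}{d\tau}=-im\ell\Big(\frac1x+\frac1y\Big)G.\tag8$$
This condition involves neither $n$ nor $g$. Weights add under multiplication, and $G^*=G|_{\ell\to-\ell}$ has weight $-m$. A relative integral of weight 0 is *nontrivial* if $\{G,X_1\}\neq0$.

Put $\delta_0'=1$ if there is a nontrivial relative integral of weight 0. Put $\delta_1'=1$ if there is a nonzero relative integral of nonzero weight. Otherwise these numbers are 0.

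**Proposition 3.1.** $N=2n-3+\delta_0'+\delta_1'$.

*Proof.* At a generic point, the common kernel of the differentials of the integrals in Proposition 2.1 is spanned by the Hamiltonian vector fields of $H,X_1,\ell$. Hence $N-(2n-3)$ is the generic rank of the vectors
$$v(F)=(\{F,X_1\},\{F,\ell\}),$$
as $F$ runs over all integrals. We may allow complex $F$.

*Lower bound.* Write a nontrivial $G$ of weight 0 as $F_0+\ell F_1$, with $F_0,F_1$ even in $\ell$. Both are integrals, and one has $v=(*,0)\ne0$. If $G\ne0$ has weight $m>0$, then $G^3\zeta^m$ is conserved, by (7), and so is its image under $\ell\to-\ell$. The same decomposition now gives an integral with $\{F,\ell\}\ne0$.

*Upper bound.* First fix $m$ and a degree $d$, and consider (8) for a numerical value of $\ell$. Write $H=T+U_0+\frac12\ell^2c$, where $T$ is the kinetic energy in $x,y$ and $c=\varphi/\rho^2$. The homogeneous parts of a solution of degree at most $d$ in $p_x,p_y$ satisfy
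$$\{G_k,T\}=-im\ell c\,G_{k+1}-\{G_{k+2},U_0+\tfrac12\ell^2c\}.$$
The Killing tensors of a given degree on a connected surface form a finite dimensional space. By descending induction on $k$, all solutions lie in a finite dimensional space which is independent of $\ell$.

Thus (8) is a finite linear system, with coefficients polynomial in $\ell$. For all but finitely many $\ell$, its solutions are spanned by the values of solutions which are polynomial in $\ell$, that is, of relative integrals.

Now expand an integral $F$ in a Fourier series $\sum F_m$ along the periodic flow of $\ell$. Each $F_m$ is conserved, is polynomial in $p_x,p_y$, and satisfies $\{F_m,\ell\}=imF_m$. At a generic point of $T^*\Sigma$ it is therefore a linear combination of relative integrals of weight $m$. In particular, if $\delta_1'=0$, then $\{F,\ell\}=0$ for every $F$.

Suppose that $\delta_0'=0$. If $G,\tilde G$ have weights $m>0>\tilde m$, then $G^{-\tilde m}\tilde G^m$ commutes with $X_1$. Hence there is a single function $\Lambda$ with $\{G,X_1\}=m\Lambda G$ for every relative integral $G$, where $m$ is its weight. Summing the Fourier series gives
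$$\{F,X_1\}=\left(\frac{\partial X_1}{\partial\ell}-i\Lambda\right)\{F,\ell\}.$$
The two restrictions on $v(F)$ are independent, so the rank is at most $\delta_0'+\delta_1'$. ∎

### 3.2 Fixing the Energy

On $H=E$, equations (3) express $\alpha$ and $h$ as polynomials in $u_1,u_2$, and (8) becomes
$$DG=-\frac{im\ell}2\Big(\frac1{x_1}-\frac1{x_2}\Big)G,\qquad D=u_1\frac\partial{\partial x_1}-u_2\frac\partial{\partial x_2}.\tag9$$
From now on, derivatives in $x_i$ are taken at fixed $\alpha,\ell$, and the momenta may be complex. A *polynomial solution* of (9) is a solution which is polynomial in $u_1,u_2,\ell$, with analytic coefficients. A solution of weight 0 is nontrivial precisely when it depends on $x_1,x_2$.

A trivial polynomial solution is a polynomial in $\alpha,\ell$ with constant coefficients. To see this, write it as $G_0+G_1u_1+G_2u_2+G_3u_1u_2$, with each $G_j$ polynomial in $\alpha,\ell$. Each of the four terms is independent of $x_1,x_2$. The square of any of the last three is divisible by a factor $u_i^2$ which varies with $x_i$, so must vanish.

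## 4 The Additional Integrals

We solve (8) at fixed $E$. The solutions are polynomial in the coefficients of $W_1,W_2$, which are affine functions of $E$. Substituting $E=H$ therefore gives relative integrals, as in the coupling constant metamorphosis of [14].

### 4.1 The Resonant Cases $\mathcal R_{k,l}$

Here (2) describes two radial oscillators, and we use the standard ladder functions (see, for example, [13]). With $\nu^2=2c$, put
$$C_1=(p_\xi+ik\nu\xi)^2+\frac{\ell^2+2a_1}{\xi^2},\qquad C_2=(p_\eta-il\nu\eta)^2+\frac{\ell^2+2a_2}{\eta^2}.$$
Then $\{C_1,K_1\}=2ik\nu C_1$ and $\{C_2,K_2\}=-2il\nu C_2$, so $Y(\nu)=C_1^lC_2^k$ is conserved. The function
$$G=\frac{Y(\nu)-Y(-\nu)}{i\nu}\tag{10}$$
is polynomial in $c$ and has weight 0.

It is nontrivial. For $\nu\ne0$, its two terms are nonzero eigenfunctions of $\{\cdot,K_1\}$, with eigenvalues $\pm2ikl\nu$. For $\nu=0$, the $C_i$ are conserved and
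$$G=4klC_1^{l-1}C_2^{k-1}(u_1C_2-u_2C_1),\qquad \{u_1,K_1\}=C_1.$$

### 4.2 The Oscillator Case $\mathcal O$

On $H=E$, the motion is a reparametrisation of that generated by
$$\frac12(P^2+p_\rho^2)+\frac{\ell^2+2a}{2\rho^2}+c_1+2c_2Q+c_3(4Q^2+\rho^2).$$
Hence $P^2+4c_2Q+8c_3Q^2$ has weight 0. Since $P=(u_1-u_2)/(x_1-x_2)$, it contains a term in $u_1u_2$, so is nontrivial by Section 3.2.

When $a=0$, the variable $\rho$ is the radius of a planar isotropic oscillator. Its Fradkin tensor gives the relative integral
$$G=(p_\rho+i\ell/\rho)^2+2c_3\rho^2,$$
which has weight 2.

### 4.3 The Bertrand Cases $\mathcal B_{s,t}$

Now each $K_i$ is the radial Hamiltonian of a planar oscillator or Kepler problem. The Fradkin tensor and the Runge-Lenz vector give, respectively,
$$G_1=\Big(p_\xi+\frac{i\ell}\xi\Big)^2+2c_1\xi^2\quad(s=1),\qquad G_1=\Big(i\ell\Big(p_\xi+\frac{i\ell}\xi\Big)-c_1\Big)^2\quad(s=-\tfrac12).$$
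In both cases $\{G_1,K_1\}=-2i\ell G_1/x$. Defining $G_2$ in the same way, the product $G_1G_2$ has weight 2. No relation between $c_1$ and $c_2$ is needed.

We have thus shown that $\delta_0'\ge\delta_0$ and $\delta_1'\ge\delta_1$.

## 5 Completeness of the List

The energy $E$ is fixed in Sections 5.1–5.3.

### 5.1 Expansion at Large Momenta

Put $w_i^2=2\alpha x_i+h$ and use $x_1,x_2,w_1,w_2$ as coordinates, with $(x_1,x_2)$ in a small complex bidisc. Then $\alpha$ and $h$ are quadratic forms in $w_1,w_2$.

Call a function *admissible* if it is homogeneous and rational in $w_1,w_2$, with coefficients meromorphic in $x_1,x_2$. A *series* is a formal sum of admissible terms of decreasing degree. Any polynomial in $u_1,u_2$ becomes a series through
$$u_i=w_i(1-f_i/w_i^2)^{1/2}.$$

With $\partial_i=w_i\,\partial/\partial x_i$, we have $D=(u_1/w_1)\partial_1-(u_2/w_2)\partial_2$. Its leading part is $D_0=\partial_1-\partial_2$, which raises degrees by 1. The function $\sigma=w_1+w_2$ satisfies $\partial_1\sigma=\partial_2\sigma=\alpha$.

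Let $\mathcal S$ be the linear span of the polynomials in $x$ and the functions $(x-z)^{-j-1/2}$, for $z\in\mathbb C$ and $j=0,1,\dots$. Near any finite point, an element of $\mathcal S$ is either bounded or grows with an exponent which is half an odd integer.

The next two lemmas are proved in the Appendix.

**Lemma 5.1.** *An admissible solution of $D_0\psi=0$ belongs to $\mathbb C(\sigma,\alpha,h)$.*

**Lemma 5.2.** *Let $k\ge1$, let $e_1,e_2$ be analytic, and suppose that*
$$D_0\Theta=\frac{e_1(x_1)}{w_1^{2k}}-\frac{e_2(x_2)}{w_2^{2k}}$$
*has an admissible solution. Then there are admissible functions $j_i$, depending only on $x_i,\alpha,h$, with $\partial_ij_i=e_i/w_i^{2k}$. Moreover, the derivative $e_i^{(k-1)}$ belongs to $\mathcal S$.*

### 5.2 The Case of Weight Zero

**Proposition 5.3.** *If $DG=0$ has a nontrivial polynomial solution, then $(W_1,W_2)$ belongs to some $\mathcal R_{k,l}$ or to $\mathcal O$.*

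*Proof.* Separating even and odd parts in $\ell$, we may assume that $G$ is a polynomial in $u_1,u_2$.

*Step 1: $f_1$ and $f_2$ are polynomials.* By Lemma 5.1, the leading term of $G$ lies in $\mathbb C(\sigma,\alpha,h)$. If it does not involve $\sigma$, subtract it and repeat. Since $G$ is nontrivial, we reach a series $\tilde G$, with $D\tilde G=0$, whose leading term $\Phi(\sigma,\alpha,h)$ has $\Phi_\sigma\neq0$. Solving $\Phi(s,\alpha,h)=\tilde G$ degree by degree gives a series
$$s=\sigma+\text{lower terms},\qquad Ds=0.$$

Suppose that a series $\beta=\sigma+\cdots$ satisfies
$$D\beta=c\,\alpha\left(\frac{f_1^k}{w_1^{2k}}-\frac{f_2^k}{w_2^{2k}}\right)+(\text{terms of degree}<2-2k),\qquad c\in\mathbb C\setminus\{0\}.\tag{11}$$
If $s-\beta$ has degree greater than $1-2k$, then $D_0$ annihilates its leading term, which is therefore some $\psi(\sigma,\alpha,h)$. Replacing $s$ by $s-\psi(s,\alpha,h)$ lowers this degree and preserves $Ds=0$. After finitely many steps, $s-\beta$ has degree at most $1-2k$. Its term of that degree, divided by $-c\alpha$, solves the equation of Lemma 5.2 with $e_i=f_i^k$.

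Now $\beta=\sigma$ satisfies (11) with $k=1$ and $c=-\frac12$. Hence $f_i\in\mathcal S$, and there are $j_i$ with $\partial_ij_i=f_i/w_i^2$. Then $\beta=\sigma+\frac12\alpha(j_1+j_2)$ satisfies (11) with $k=2$ and $c=-\frac38$. Hence $(f_i^2)'\in\mathcal S$.

If $f_i$ had a singularity with leading term $(x-z)^{-j-1/2}$, then $(f_i^2)'$ would grow like $(x-z)^{-2j-2}$. This is impossible in $\mathcal S$, so $f_i$ is a polynomial.

*Step 2: the coefficients of $G$ are rational.* Substitute $x_i=(w_i^2-h)/(2\alpha)$ in
$$s=\sum_{i=1}^2\int\big(1-f_i/w_i^2\big)^{-1/2}\,dw_i .$$
Each term of the integrand is an even Laurent polynomial in $w_i$, so has an odd Laurent polynomial as a primitive. This gives a series $s=\sigma+\cdots$, with $Ds=0$, whose terms lie in $\mathbb C(x_1,x_2,w_1,w_2)$.

By Lemma 5.1, we can remove the successive leading terms of $G$ by subtracting rational functions of $s,\alpha,h$. All terms of $G$ therefore lie in this field. Starting from the highest degree, it follows that the coefficients of $G$, as a polynomial in $u_1,u_2$, are rational in $x_1,x_2$.

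*Step 3: the degrees of $f_1$ and $f_2$.* For generic $\alpha,h$, let $\mathcal C_i$ be the compact Riemann surface of (3), and put $\omega_i=dx_i/u_i$. Then $G$ is a nonconstant rational function on $\mathcal C_1\times\mathcal C_2$, with
$$dG\wedge(\omega_1+\omega_2)=0.\tag{12}$$
The form $\omega_1+\omega_2$ vanishes on a component of a generic level curve of $G$. This component is not a fibre of either projection, so it covers both $\mathcal C_i$, and the two pull-backs are opposite.

There are three possibilities for $\omega_i$:

- if $\deg f_i\le1$, it has a double pole;
- if $f_i=\kappa_ix_i^2+\cdots$ has degree 2, it has simple poles, with residues $\pm(-\kappa_i)^{-1/2}$;
- if $\deg f_i\ge3$, it is holomorphic.

A finite covering preserves the distinction between multiple poles, simple poles and no poles, and multiplies residues by positive integers. Hence both forms are of the same type. In the second case, $\kappa_1/\kappa_2$ is the square of a rational number. The first two cases thus give $\mathcal R_{k,l}$.

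In the third case, divide (12) by $G$ and take the residue along a polar curve of $G$. This shows that $\omega_1+\omega_2$ vanishes on that curve, which is therefore not a fibre. It must then lie over a polar curve of the coefficients of $G$ in the $(x_1,x_2)$ plane. These plane curves are finite in number and independent of $\alpha,h$. On one of them,
$$(2\alpha x_2+h-f_2)\,dx_1^2=(2\alpha x_1+h-f_1)\,dx_2^2$$
identically in $\alpha,h$. Comparing coefficients, any such curve is the line $x_1=x_2$, and $f_1=f_2$ as polynomials.

Thus $\mathcal C_1=\mathcal C_2$, and the only polar curve of $G$ is $\Delta=\{x_1=x_2,\ u_1=-u_2\}$. A positive multiple of $\Delta$ is linearly equivalent to the zero divisor of $G$, which does not contain $\Delta$. Hence $\Delta\cdot\Delta\ge0$. But $\Delta$ is the graph of an automorphism, so $\Delta\cdot\Delta=2-2\operatorname{genus}(\mathcal C_1)$. The genus is therefore 1, and $f_1=f_2$ has degree 3 or 4. By (3), the pair belongs to $\mathcal O$. ∎

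**Remark 5.4 (Addition Theorems).** Tsiganov [12] constructs superintegrable Stäckel systems from the addition theorems for logarithms and elliptic integrals. The proof above shows that every case of weight 0 in our family is of this kind, or is a degeneration of it.

### 5.3 The Case of Nonzero Weight

Here we need an algebraic analogue of Bertrand's theorem, also proved in the Appendix.

**Lemma 5.5.** *Let $m\ne0$ and $K=\frac12p^2+\frac{\ell^2}{2\xi^2}+W(\xi^2)$, with $W$ analytic. Suppose that, for uncountably many $\ell$, there are a rational function $\lambda$ and a nonzero polynomial $\gamma$ in $p$, with coefficients analytic in $\xi$, such that*
$$\{\gamma,K\}=\big(\lambda(K)-im\ell/\xi^2\big)\gamma.$$
*Then $W(x)=b+cx$ or $W(x)=b+cx^{-1/2}$.*

**Proposition 5.6.** *If (9) has a nonzero polynomial solution $G$ with $m\neq0$, then $(W_1,W_2)$ belongs to some $\mathcal B_{s,t}$ or to $\mathcal O^0$.*

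*Proof. Case 1: every polynomial solution of weight 0 is trivial.* The polynomial
$$\hat G=2u_1\frac{\partial G}{\partial x_1}+\frac{im\ell}{x_1}G$$
also solves (9). Both $G^*\hat G$ and $G^*G\ne0$ have weight 0, so are polynomials in $\alpha,\ell$. Therefore $\hat G=\lambda(\alpha,\ell)G$, with $\lambda$ rational.

Using (3), write $G=\gamma_0+\gamma_1u_2$, with $\gamma_0,\gamma_1$ polynomial in $u_1,\ell$. Fix $x_2$ so that one of these is nonzero. It satisfies the hypothesis of Lemma 5.5 for $K_1$, for all but finitely many $\ell$. The same argument applies to $K_2$, so the pair lies in some $\mathcal B_{s,t}$.

*Case 2: there is a nontrivial polynomial solution of weight 0.* By Proposition 5.3, the pair lies in $\mathcal R_{k,l}$ or $\mathcal O$. It suffices to show that $f_1(0)=f_2(0)=0$, for then it lies in $\mathcal B_{1,1}$ or $\mathcal O^0$.

Give $\ell$ degree 1 and expand
$$T=\frac i{m\ell}\log\frac G{G^*}=T_{-1}+T_{-2}+T_{-3}+\cdots,\qquad DT=\frac1{x_1}-\frac1{x_2}.$$
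Only $T_{-1}$ contains a logarithm. Its derivatives and the other terms are even in $\ell$, so are admissible. In degree 0, the equation for $T$ says that
$$\partial_1T_{-1}-\frac1{x_1}=\partial_2T_{-1}-\frac1{x_2}=:\psi,$$
from which $D_0\psi=0$. In degree $-2$, with $\partial_ij_i=f_i/w_i^2$ as before, it says that
$$D_0\big(2T_{-3}-\psi\,(j_1+j_2)\big)=\frac{f_1/x_1}{w_1^2}-\frac{f_2/x_2}{w_2^2}.$$
By Lemma 5.2, $f_i(x)/x\in\mathcal S$. This function cannot have a simple pole, so $f_i(0)=0$. ∎

### 5.4 Proof of Theorem 1.1

A nonzero polynomial in the momenta vanishes identically on at most finitely many of the complex levels $H=E$. If $\delta_0'=1$, Proposition 5.3 therefore applies for uncountably many $E$.

There are only countably many spaces $\mathcal R_{k,l},\mathcal O$. One of them thus contains $(A_1-E\varphi_1,A_2-E\varphi_2)$ for two values of $E$. Being linear, it contains both $(A_1,A_2)$ and $(\varphi_1,\varphi_2)$. Hence $\delta_0'\le\delta_0$, and Proposition 5.6 gives $\delta_1'\le\delta_1$ in the same way.

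Section 4 gives the opposite inequalities, and Proposition 3.1 completes the proof. ∎

**Remark 5.7 (Arbitrary Angular Functions).** For $n=3$, the systems of [1] also allow two arbitrary functions of the angle $\vartheta$ on $\Sigma$. These change $X_2$, but not the equations (3). On $H=E$, an integral has the form $F_0+F_1p_\vartheta$, with $F_0,F_1$ polynomial in $u_1,u_2$. If it commutes with $X_2$, then $F_0$ and $(F_1p_\vartheta)^2$ are independent of $\vartheta$ and solve $DG=0$. Hence, whatever the angular functions, a fourth integral commuting with $X_2$ exists if and only if $\delta_0=1$.

## 6 Returning to the Original Coordinates

### 6.1 The Flat Metric

The pair $(\varphi_1,\varphi_2)=(x,y)$ lies in $\mathcal R_{1,1}$, $\mathcal O^0$ and $\mathcal B_{1,1}$, and in no other $\mathcal R_{k,l}$ or $\mathcal B_{s,t}$. For $H=H_{CM}+U$, Theorem 1.1 gives the following list, up to an additive constant in $U$.

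| Potential $U$ | $N$ |
|---|---|
| $-\mu/R$ | $2n-1$ |
| $aQ+b(4Q^2+\rho^2)$ | $2n-1$ |
| $-\mu/R+\beta/\rho^2+\gamma Q/(R\rho^2)$, with $(\beta,\gamma)\ne(0,0)$ | $2n-2$ |
| $aQ+b(4Q^2+\rho^2)+\beta/\rho^2$, with $\beta\ne0$ | $2n-2$ |
| $-\mu/R+\kappa Q/R$, with $\kappa\ne0$ | $2n-2$ |
| any other $(A_1(x)+A_2(y))/(2R)$ | $2n-3$ |

The first four rows extend familiar superintegrable potentials in 3 dimensions [11]. The last row includes the Kepler-Stark coupling of [7], and the Hénon-Heiles and higher polynomial couplings of [1]. For $n=3$, these have no fourth integral of any degree.

**Remark 6.1 (The $\cos\theta$ Potential).** In the fifth row, $Q/R$ is the cosine of the angle $\theta$ between $q$ and the centre of mass axis. In 3 dimensions this is a well known separable potential, related to an anisotropic oscillator by the Kustaanheimo-Stiefel transformation [10]. We are not aware of an earlier record of its superintegrability. The additional integral comes from
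$$G=\Big[\Big(p_\xi+\frac{i\ell}\xi\Big)^2-2(H-\kappa)x\Big]\Big[\Big(p_\eta+\frac{i\ell}\eta\Big)^2-2(H+\kappa)y\Big].$$
The function $G^3(\operatorname{tr}\mathbf Z^3)^2$ is conserved for every $\kappa$, and gives polynomial integrals as in Proposition 3.1.

### 6.2 The Conformally Flat Case

We have $N=2n-1$ exactly when both pairs lie in $\mathcal O^0$, or both lie in one $\mathcal R_{k,l}$ and have no terms in $1/x$ or $1/y$. This gives the following.

**Corollary 6.2.** *The Hamiltonian (1) is maximally superintegrable if and only if it has one of the forms*
$$H=\frac{R\,H_{CM}+a_0+a_1(R+\varepsilon Q)}{b_0+b_1(R+\varepsilon Q)},\qquad\varepsilon=\frac{k^2-l^2}{k^2+l^2},\tag{13}$$
*with $k,l$ positive integers, or*
$$H=\frac{H_{CM}+a_0+a_1Q+a_2(4Q^2+\rho^2)}{b_0+b_1Q+b_2(4Q^2+\rho^2)}.\tag{14}$$

The conformally flat Kepler-Calogero-Moser system of [1], for which four independent integrals are given there, is the case $n=3$, $k=l$ of (13). It thus has five. For any other real $\varepsilon$ not of the form shown in (13), and $(a_1,b_1)\ne(0,0)$, the same Hamiltonian has exactly $2n-2$ integrals.

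## 7 Conclusions

The Calogero-Moser couplings of [1] exist for all $n$, have a Lax pair, and possess at least $2n-3$ integrals. We have found every case with more. The excess $N-(2n-3)$ depends on neither the number of particles nor the coupling constant.

By Proposition 2.1, all these systems are integrable in the non-commutative sense of [17]. For $n=3,4$, that proposition also gives $n$ polynomial integrals in involution. We do not construct such a set for $n\ge5$, where the difficulty is the angular problem noted in [5].

Our upper bounds concern classical integrals which are polynomial in the momenta. We have not treated rational integrals or the quantum systems. It would also be interesting to apply the method of Section 5 to the elliptic couplings of [7, 8].

## 8 Appendix

### 8.1 Proof of Lemma 5.1

Put $d=x_1-x_2$, $\theta=d^2$ and $\chi=2(x_1+x_2)$, and define
$$a=\frac{2\alpha}{\sigma^2},\qquad b=\frac{\sigma^2-4h}{2\alpha}.$$
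Then $\mathbb C(\sigma,a,b)=\mathbb C(\sigma,\alpha,h)$, and
$$w_{1,2}=\tfrac12\sigma(1\pm ad),\qquad b=\chi-a\theta.\tag{15}$$
In the coordinates $\theta,\chi,a,\sigma$, we have $D_0=2d\sigma(\partial_\theta+a\partial_\chi)$.

Dividing by a power of $\sigma$, we may assume that $\psi$ has degree 0. Near a generic point it is then a holomorphic function of $a,b$. By admissibility, it is rational on each nearby line $b=\chi-a\theta$.

Choose two nearby values $\theta_1\ne\theta_2$. In the coordinates $b+a\theta_1$ and $b+a\theta_2$, the function $\psi$ is rational in each variable separately. A holomorphic function on a bidisc with this property is rational [16, Chapter IX]. ∎

### 8.2 Proof of Lemma 5.2

By symmetry, we take $i=1$. The function $\psi=\partial_1\Theta-e_1/w_1^{2k}$ satisfies $D_0\psi=0$, so lies in $\mathbb C(\sigma,\alpha,h)$.

*Removal of $\psi$.* Regard $\psi$ as a rational function of $\sigma$. A pole other than $\sigma=0$ defines an algebraic curve in the $(a,b)$ plane, different from $a=0$. For generic $(x_1,x_2)$ in our bidisc, the line (15) meets this curve at a generic point of it.

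At that point $w_1w_2\ne0$. Indeed, $w_1w_2=0$ means that $(a,b)=(\mp1/d,\chi\pm d)$, and these points do not remain on a curve as $x_1,x_2$ vary. We may therefore use $w_1$ as a local variable, at fixed $x_2,\alpha,h$. Then $\psi$ equals $\alpha\,\partial\Theta/\partial w_1$ plus a holomorphic function, so its residue is zero.

It follows that $\psi=\alpha\Psi_\sigma+c(\alpha,h)/\sigma$, with $\Psi\in\mathbb C(\sigma,\alpha,h)$ homogeneous. Replacing $\Theta$ by $\Theta-\Psi$, we have
$$\partial_1\Theta=\frac{e_1}{w_1^{2k}}+\frac c\sigma.$$
Let $\bar\Theta$ be the image of $\Theta$ under $w_2\to-w_2$. Then
$$\partial_1(\Theta-\bar\Theta)=\frac c\alpha\,\partial_1\log\frac{w_1+w_2}{w_1-w_2}.$$
Integrate between two values of $x_1$. The left side gives an algebraic function of $\alpha,h$. The right side gives $c/\alpha$ times the logarithm of a nonconstant algebraic function. Hence $c=0$.

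Take the part of $\Theta$ which is odd in $w_1$ and even in $w_2$. It equals $w_1r$, with $r$ rational in $\alpha,h$. Fixing $x_2$ at a generic value gives the required $j_1$.

*The form of $e_1$.* Set $2\alpha=1$ and $h=-z$, and drop the index 1. Then $r(x,z)$ is rational in $z$, and
$$(x-z)r_x+\tfrac12r=\frac{e(x)}{(x-z)^k}.\tag{16}$$
Apart from $z=x$, the poles of $r$ are independent of $x$. Any other moving pole would produce an uncancelled pole of higher order on the left.

Let the polar part at $z=x$ be $\sum_j a_j(x)(x-z)^{-j}$. By (16), it has order at most $k$, and
$$(\tfrac12-k)a_k=e,\qquad(\tfrac12-j)a_j=-a_{j+1}'\quad(1\le j<k).$$
The residue at $z=x$ is thus a nonzero constant multiple of $e^{(k-1)}(x)$.

For $x$ near a generic $x_0$, and $z$ away from $x_0$, integration of (16) gives
$$r(x,z)=\Big(\frac{x_0-z}{x-z}\Big)^{1/2}r(x_0,z)+(x-z)^{-1/2}\int_{x_0}^x\frac{e(t)\,dt}{(t-z)^{k+1/2}}.$$
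The last term is holomorphic at the fixed poles and is $O(z^{-2})$ at infinity. The residue at a fixed pole $z_0$ is therefore a linear combination of the functions $(x-z_0)^{-j-1/2}$. The residue at infinity is a polynomial in $x$. Since all the residues sum to zero, $e^{(k-1)}\in\mathcal S$. ∎

### 8.3 Proof of Lemma 5.5

*An identity between square roots.* Fix $\ell\ne0$. If $\lambda$ had a pole at $\alpha_0$, then $K-\alpha_0$ would divide $\gamma$, and the quotient would satisfy the same equation. This cannot continue indefinitely, so $\lambda$ is a polynomial. Comparing the highest powers of $p$ shows that $\lambda$ and the leading coefficient of $\gamma$ are constant.

On a subinterval, write $\gamma=\prod_j(p-p_j(\xi))$ and $K=\frac12p^2+V(\xi)$. The function $\{\gamma,K\}/\gamma$ has no poles in $p$, so $p_jp_j'+V'=0$ for each $j$. It then equals $-\sum p_j'$.

Integrating, multiplying by $\xi$ and putting $f=2xW$, we obtain
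$$\sum_jn_j\sqrt{L_j}=c\sqrt x-\lambda x-im\ell,\qquad L_j=2\alpha_jx-\ell^2-f(x).\tag{17}$$
Equal radicals have been collected, so the constants $\alpha_j$ are distinct and the $n_j$ are nonzero integers. The sum is not empty, because $m\ell\ne0$.

If $f$ were transcendental over $\mathbb C(x)$, then (17) would hold with $f$ as an independent variable. This is impossible, since the radicals have distinct branch points in $f$. Thus the graph of $f$ lies on an irreducible plane algebraic curve $\Gamma$.

*The curve is a line or a conic.* Suppose that $\Gamma$ is not a line. Discard the finitely many $\ell$ with $(0,-\ell^2)\in\Gamma$. The lines $L_j=0$ meet each other, and the line $x=0$, only at $(0,-\ell^2)$.

Each $L_j$ has only zeros of even order on the normalisation of the affine curve $\Gamma$. Otherwise, continuation around a zero would change the sign of exactly one term of (17). Call a line with this property *even*. As $\ell$ varies, we obtain infinitely many even lines.

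A generic line of any pencil meets $\Gamma$ transversally at some smooth finite point. Hence only finitely many even lines pass through the singular points of $\Gamma$ or its points at infinity. We discard the corresponding values of $\ell$.

If $\deg\Gamma\ge3$, every remaining even line is tangent at two points or is an inflectional tangent. A complex plane curve has only finitely many such lines. Hence $\Gamma$ is a conic, and (17) involves one or two tangent lines.

*The conic is a parabola.* The ratios $\sqrt{L_j/L_1}$ are rational functions on $\Gamma\cong\mathbb P^1$. Squaring (17) then shows that $c\sqrt x$ is rational on $\Gamma$. The right side of (17) is thus a nonzero rational function, so each $\sqrt{L_j}$ is rational. Its square cannot have simple poles, so $\Gamma$ is tangent to the line at infinity.

Parametrise $\Gamma$ so that $x$ and $f$ are polynomials in $t$ of degree at most 2. Each $\sqrt{L_j}$ is then linear in $t$. If $x$ is linear in $t$, then $f$ is quadratic in $x$. Otherwise we may take
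$$x=t^2+x_0,\qquad f=a_0+a_1x+bt,\qquad b\ne0.$$

Suppose that $x_0\ne0$. Then $\sqrt x$ is not rational, so $c=0$, and comparison of degrees gives $\lambda=0$. The coefficient of $t$ in (17) gives $\sum\pm n_j\sqrt{\kappa_j}=0$, where $\kappa_j=2\alpha_j-a_1$. There are therefore two terms, and $\kappa_1/\kappa_2\in\mathbb Q$.

By tangency, $\kappa_1,\kappa_2$ are the roots of $x_0\kappa^2-(\ell^2+a_0)\kappa-b^2/4=0$. Hence
$$\frac{(\kappa_1+\kappa_2)^2}{\kappa_1\kappa_2}=-\frac{4(\ell^2+a_0)^2}{b^2x_0}\in\mathbb Q.$$
This holds for only countably many $\ell$, so $x_0=0$.

*The constant term.* Including the case of a line, we have shown that
$$f=a_0+a_1x+a_2x^2\qquad\text{or}\qquad f=a_0+a_1x+b\sqrt x.$$
Letting $x\to0$ in (17) gives $M^2(\ell^2+a_0)=m^2\ell^2$, for some integer $M\ne0$. One value of $M$ occurs for infinitely many $\ell$, so $a_0=0$. Thus $W=f/(2x)$ has the stated form. ∎

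## References

1. A. P. Fordy and Q. Huang, Integrable and superintegrable extensions of the rational Calogero-Moser model in 3 dimensions, arXiv:2111.15659.
2. F. Calogero, Solution of the one-dimensional $N$-body problems with quadratic and/or inversely quadratic pair potentials, *J. Math. Phys.* 12 (1971) 419.
3. J. Moser, Three integrable Hamiltonian systems connected with isospectral deformations, *Adv. Math.* 16 (1975) 197.
4. S. Wojciechowski, Superintegrability of the Calogero-Moser system, *Phys. Lett. A* 95 (1983) 279.
5. T. Hakobyan, O. Lechtenfeld and A. Nersessian, The spherical sector of the Calogero model as a reduced matrix model, arXiv:1110.5352.
6. T. Hakobyan, O. Lechtenfeld and A. Nersessian, Superintegrability of (generalized) Calogero models with oscillator or Coulomb potential, arXiv:1409.8288.
7. T. Hakobyan and A. Nersessian, Integrability and separation of variables in Calogero-Coulomb-Stark and two-center Calogero-Coulomb systems, arXiv:1509.01077.
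8. F. Correa and O. Quintana, Integrable extensions of two-center Coulomb systems, arXiv:2312.02013.
9. I. Popper, S. Post and P. Winternitz, Third-order superintegrable systems separable in parabolic coordinates, arXiv:1204.0700.
10. A. Nersessian and V. Yeghikyan, Anisotropic inharmonic Higgs oscillator and related (MICZ-)Kepler-like systems, arXiv:0710.5001.
11. N. W. Evans, Superintegrability in classical mechanics, *Phys. Rev. A* 41 (1990) 5666.
12. A. V. Tsiganov, Leonard Euler: addition theorems and superintegrable systems, arXiv:0810.1100.
13. M. A. Rodríguez, P. Tempesta and P. Winternitz, Reduction of superintegrable systems: the anisotropic harmonic oscillator, *Phys. Rev. E* 78 (2008) 046608.
14. J. Hietarinta, B. Grammaticos, B. Dorizzi and A. Ramani, Coupling-constant metamorphosis and duality between integrable Hamiltonian systems, *Phys. Rev. Lett.* 53 (1984) 1707.
15. D. Mumford, *Tata Lectures on Theta II*, Birkhäuser, 1984.
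16. S. Bochner and W. T. Martin, *Several Complex Variables*, Princeton University Press, 1948.
17. A. S. Mishchenko and A. T. Fomenko, Generalized Liouville method of integration of Hamiltonian systems, *Funct. Anal. Appl.* 12 (1978) 113.
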